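\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\title[The local Nash problem for flat resolutions]
{The local Nash problem for flat resolutions and Baily--Borel compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Nash components of a complex singularity which has a
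resolution whose logarithmic cotangent bundle is trivial on the
exceptional rational curves. Under a condition on the monodromy we
prove that the Nash map is bijective. This extends the solution of the
local Nash problem from toric singularities to every point of a
Baily--Borel compactification of large principal level. For a general
neat arithmetic group we show that bijectivity can fail.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Nash \cite{nash} defined an injection from the set of maximal families
of arcs through the singularities of a variety to the set of essential
divisors, and asked whether it is surjective. One may take
\begin{enumerate}
\item the arcs through the singular locus (the Nash problem), or
\item the arcs through a given point (the local Nash problem).
\end{enumerate}
Ishii \cite{I} answered the second question affirmatively at every
point of a toric variety, and deduced the same answer for analytically
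pretoric and quasi-ordinary singularities. Later work is recalled in
\ref{known}.

Here we replace the torus action by a condition on rational curves. A
resolution $Y\to X$ with a simple normal crossing divisor $D$ is called
\emph{flat} if $\Omega_Y(\log D)$ is trivial on every contracted
rational curve. From this condition alone we construct lattices with
convex cones, in general not polyhedral, and we show that the Nash
components are given by minimal lattice points
(Theorem~\ref{components}). Because of monodromy, different lattice
points may define the same valuation. If this does not happen among
sufficiently short vectors, the Nash map is bijective
(Theorem~\ref{main}).

Over $\bC$ this contains the theorems of \cite{I}
(Corollary~\ref{toric}). It also applies to Baily--Borel
compactifications with boundary of codimension at least two, whose
singularities are not toric and not even rational. For every neat
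arithmetic group we describe the Nash components and the local Nash
components. For principal congruence subgroups of large level we solve
the Nash problem, and the local Nash problem at every point
(Theorem~\ref{BB}). One would like to have bijectivity for all flat
resolutions, or at least for all neat groups. We show that both
statements are false (Theorem~\ref{counter}).

The second section contains definitions, known facts and two general
lemmas. The third constructs the cones. The fourth determines the Nash
components, and the fifth proves bijectivity. The sixth gives the
applications, and the seventh the counterexample.

We work over $\bC$. In contrast with \cite{I}, our proofs need
characteristic zero. Varieties are irreducible. A resolution is a
proper birational morphism from a smooth variety which is an
isomorphism over the smooth locus.

\section{The Nash problem over a closed subset}

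\begin{say}\label{defs}
Let $X$ be a variety, $\pi_X:X_\infty\to X$ its arc space and
$Z\subset\Sing X$ a closed subset. A \emph{Nash component over $Z$} is
an irreducible component of $\pi_X^{-1}(Z)$ not contained in
$(\Sing X)_\infty$. A prime divisor over $X$ is \emph{essential over
$Z$} if its center on every resolution is an irreducible component of
the preimage of $Z$.

Fix a resolution $\varphi:Y\to X$. For a component $S$ of
$\varphi^{-1}(Z)$ put $A_S=\overline{\varphi_\infty\pi_Y^{-1}(S)}$, and
let $E_S$ be the divisor obtained by blowing up the generic point of
$S$. The sets $A_S$ are irreducible and distinct, and the maximal ones
are the Nash components. Every essential divisor is some $E_S$, and
$E_S$ is essential when $A_S$ is maximal (\cite{IK}, \cite[\S2]{I},
\cite{GP}). The \emph{Nash map over $Z$} is $A_S\mapsto E_S$.

The Nash problem is the case $Z=\Sing X$. The local Nash map at a
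singular point $x$, closed or not, is obtained by taking
$Z=\overline{\{x\}}$ and keeping only those $S$ which dominate $Z$.
\end{say}

\begin{say}\label{known}
{\bf Known facts.}
The Nash map is bijective for toric varieties by Ishii and Koll\'ar
\cite{IK}, and for surfaces by Fern\'andez de Bobadilla and Pe Pereira
\cite{FP}. Gonz\'alez P\'erez \cite{GP} treated the singular locus of a
quasi-ordinary hypersurface, and Docampo and Nigro \cite{DN} treated
Schubert varieties in Grassmannians. The image of the Nash map contains
the non-uniruled divisors \cite{LR} and, more generally, the terminal
valuations \cite{dFD}. There are counterexamples in all dimensions
$\geq3$ (\cite{IK}, \cite{dF}, \cite{JK}).

The work closest to ours is that of Bourqui, Langlois and Mourtada
\cite{BLM}. They prove bijectivity for non-rational normal varieties
with a torus action of complexity one, by lifting wedges to a toroidal
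model which contracts no rational curve. The singularities considered
here need not have such a model. For cusps of surfaces, Koll\'ar and
N\'emethi \cite{KN} describe families of holomorphic arcs by lattice
points in a cone.

Our condition on rational curves is the relative form of the R-flatness
of Druel and Lo Bianco \cite{DL}, who used it to characterize certain
toric fiber bundles. Lemma~\ref{cells} is in the spirit of their work.
Our cones generalize those of the cusp singularities of Tsuchihashi
\cite{T}. The use of wedges goes back to Lejeune-Jalabert, and we rely
on Reguera's curve selection lemma \cite{R}. The idea of excluding a
divisor by placing it inside a two-dimensional cone comes from
\cite{BG} and \cite{IK}.
\end{say}

\begin{lem}\label{chart}
Let $U\to X$ be a birational morphism from a smooth variety, and let
$E$ be a divisor over $X$ with center $\zeta$ on $U$. Assume that
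$\zeta$ has codimension at least two and lies on a prime divisor mapped
into $Z$. Assume also that every contracted prime divisor through
$\zeta$ is mapped into $\Sing X$. Then $E$ is not essential over $Z$.
\end{lem}

\begin{proof}
Remove from $U$ the contracted divisors not containing $\zeta$. Then
$U\to X$ is \'etale, hence an open immersion, over $X_{\rm reg}$. Glue
$U$ to $X_{\rm reg}$ along the preimage of $X_{\rm reg}$. The result is
smooth and separated. By the theorems of Nagata and Hironaka it is open
in a resolution of $X$. On this resolution $\zeta$ is not a component
of the preimage of $Z$.
\end{proof}

\begin{lem}\label{normal}
Let $\cO$ be the completed local ring of a reduced pure dimensional
scheme of finite type at a singular closed point. Suppose that the
normalization of each branch is the completion of a variety $W$ at a
closed point $w$ which is smooth or has bijective local Nash map. Then
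the local Nash map of $\Spec\cO$ is bijective.
\end{lem}

\begin{proof}
The argument of \cite[Lemma 4.11]{I} lets us treat one branch at a
time. If $w$ is smooth, blowing it up shows that there is only one
essential divisor. Otherwise, by \cite[Lemmas 2.6, 4.8, 4.9]{I}, it
suffices to show that a specialization between arcs of $\Spec\cO$ with
dense image lifts to the normalization.

Realize the specialization by $\cO\to V[[t]]$, with $V$ a valuation
ring. Let $c\neq0$ be in the conductor and $f$ in the normalization.
Then $f\in\operatorname{Frac}(V)[[t]]$, all $cf^n$ lie in $V[[t]]$, and
$c$ has a unit coefficient. We must show that $f\in V[[t]]$.

The coefficients of $f$ generate a localization $V_{\mathfrak p}$ of
$V$. Suppose that $\bar V=V/\mathfrak p$ is not a field. Its fraction
field is generated by the coefficients of $\bar f$, so it equals
$\bar V[1/c_0]$, where $c_0$ is the first nonzero coefficient of
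$\bar c$. Hence $\bar V$ has a prime $\mathfrak q$ of height one. The
ring $\bar V_{\mathfrak q}$ is completely integrally closed, and so is
$\bar V_{\mathfrak q}[[t]]$. Thus the coefficients of $\bar f$ lie in
$\bar V_{\mathfrak q}$, a contradiction.
\end{proof}

\section{The cone of a flat resolution}

\begin{defn}
Let $\varphi:Y\to X$ be a projective birational morphism with $Y$
smooth, and $D=\sum D_i$ a simple normal crossing divisor. The
\emph{strata} are $Y$ and the connected components of the intersections
of the $D_i$. The pair $(Y,D)$ is \emph{flat} if $f^*\Omega_Y(\log D)$
is trivial for every $f:\bP^1\to Y$ with $\varphi\circ f$ constant. It
is a \emph{flat resolution adapted to $Z$} if moreover $\varphi$ is a
resolution and $\varphi^{-1}(Z)$ is a union of strata.
\end{defn}

In Sections 3--5 the pair $(Y,D)$ is flat. Maximality of $A_S$ and the
hypothesis of Lemma~\ref{chart} are local on $X$, so we assume that $X$
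is affine. Rational curves are understood to be complete, and are
therefore contracted by $\varphi$. We fix a countable algebraically
closed field $k_0\subset\bC$ over which the data are defined, and
enlarge it when new models are introduced. A complex point of a variety
is \emph{generic} if it lies over the generic point of the $k_0$-model.

\begin{say}\label{deform}
We use two facts from deformation theory. A \emph{generalized divisor}
is a line bundle with a section, possibly zero. The $D_i$ define a
smooth morphism $Y\to\prod_i[\mathbb A^1/\mathbb G_m]$ with relative
tangent bundle $T_Y(-\log D)$. This gives the first fact.
\begin{enumerate}
\item[(L)] Let $B\subset B'$ be defined by a square-zero ideal $J$, and
let $f:B\to Y$ satisfy $H^1(B,f^*T_Y(-\log D)\otimes J)=0$. Then any
extensions of the generalized divisors $f^*D_i$ to $B'$ are induced by
an extension of $f$.
\end{enumerate}
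The logarithmic tangent bundle of a stratum $S$ is the quotient of
$T_Y(-\log D)|_S$ by a trivial subbundle, so it is trivial on rational
curves. This gives the second fact (see \cite[\S5]{KMc}).
\begin{enumerate}
\item[(M)] Let $S$ be the smallest stratum containing the image of
$f:\bP^1\to Y$. The deformations of $f$ in $S$ which preserve the
divisors $f^*D_i$, for $D_i\not\supset S$, dominate $S$.
\end{enumerate}
Since $\varphi$ is birational, (M) shows that every rational curve lies
in $D$.

Each stratum $S$ has a maximal rationally connected fibration over $X$
\cite[IV.5]{K}. We call its fibers over generic points the \emph{cells}
of $S$. A cell is smooth, projective and rationally connected, and it
contains every rational curve of $S$ which meets it. Any two cells of
$S$ are conjugate under $\operatorname{Aut}(\bC/k_0)$.
\end{say}

\begin{lem}\label{cells}
\begin{enumerate}
\item[(i)] A cell of $S$ is a toric variety, whose boundary is cut out
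transversally by the $D_i\not\supset S$. Its orbit closures are cells.
\item[(ii)] If a rational curve with smallest stratum $S$ meets a
stratum $S'\subset S$, then every cell of $S'$ is an orbit closure in a
cell of $S$.
\item[(iii)] A rational curve which meets a cell is contained in a cell.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be a cell of $S$. Transversality follows from generic
smoothness. The logarithmic tangent bundle of $P$ is the kernel of a
surjection from that of $S$ to a trivial bundle, so it is trivial on
rational curves. A vector bundle with this property on a rationally
connected projective manifold is trivial \cite{BdS}. By \cite{W}, $P$
is then an equivariant compactification of a semi-abelian variety, and
this is a torus because $P$ is rationally connected.

If a stratum $S'\subset S$ meets $P$, it dominates the base of the
fibration of $S$. The Stein factorization of this map has toric fibers,
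and its generic fibers contain all rational curves of $S'$ meeting
them. It is therefore the maximal rationally connected fibration of
$S'$. This proves (i).

In (ii), some deformation of the curve given by (M) meets a cell of
$S$, hence lies in it, and it still meets $S'$. So the preceding
paragraph applies. For (iii), apply (ii) to the smallest stratum $S'$
through the point where the curve meets the cell.
\end{proof}

\begin{say}\label{develop}
Glue the polytopes of all cells along their faces, and let $\cP$ be the
universal cover of a connected component of the resulting complex. We
also call the polytopes of $\cP$ cells. Vertices stand for points of
$Y$, and edges for rational curves.

For a cell $P$ of $S$, the total space of
$\bigoplus_{D_i\supset S}\cO(D_i)|_P$ is a smooth toric variety. Its
zero section is the orbit closure $O(\kappa_P)$ of a cone $\kappa_P$,
and its fan is the star of $\kappa_P$. The fan of a face of $P$ is
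canonically a subfan, in the same lattice. As $\cP$ is simply
connected, all these lattices are identified with one lattice $N$.

Each vertex $y$ gives a cone $\sigma_y\subset N_\bQ$, its
\emph{chamber}, generated by a basis of $N$. The basis vectors are
\emph{labelled} by the $D_i$ through $y$, and the faces of $\sigma_y$
correspond to the strata through $y$. We identify a ray with its
primitive generator, and write $p_j$ for the coordinates of
$p\in N_\bQ$ in this basis. Each facet $\{p_j=0\}$ of $\sigma_y$
belongs to at most one edge at $y$. If it belongs to one, we say that
it can be \emph{crossed}.

Let $L$ be a line bundle on $Y$. On each cell it has a toric support
function, unique up to a linear form. Hence there are integral linear
forms $m_y$ on $N$, unique up to a common translation, such that
\begin{equation}\label{wall}
m_{y'}(p)-m_y(p)=(L\cdot P)\,p_j
\end{equation}
whenever an edge $P$ leads from $y$ to $y'$ across $\{p_j=0\}$. For
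$L=\cO(-\sum\lambda_iD_i)$ we can take $m_y(e)=\lambda_i$ on the ray
$e$ with label $i$.

A \emph{framing} of $P$ is an isomorphism $O(\kappa_P)\to P$ matching
corresponding boundary divisors, together with an identification, for
each $i$, of the pull-back of $D_i$ with the sum of the toric divisors
with label $i$, as generalized divisors. The framings form a torsor
under $N\otimes\bC^*$, and restriction to a face is bijective. We fix
compatible framings on all of $\cP$.
\end{say}

\begin{lem}\label{line}
Let $y_0,\dots,y_k$ be a path of edges whose facets all contain a cone
$\kappa$. Suppose that, modulo $\kappa$, a line $p+\bQ u$ runs through
$\sigma_{y_0},\dots,\sigma_{y_k}$ in this order, crossing these facets
in their relative interiors, and that $-u$ and $u$ are interior to the
first and the last chamber. Then $\kappa=\kappa_P$ for a cell $P$ with
vertex $y_k$.
\end{lem}

\begin{proof}
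After scaling, $p$ and $u$ are integral and the crossings are $p+x_ju$
with $x_j\in\bZ$. The toric surface with rays $(\pm1,0)$ and $(x_j,1)$
is a family of rational curves over $\mathbb A^1$, whose central fiber
is a reduced chain $T$. Glue the affine charts of the $\sigma_{y_j}$
successively along the facets. The map $(x,z)\mapsto xu+zp$ sends our
surface to the orbit closure of $\kappa$ in this toric scheme, and it
sends $T$ to the edges.

Pull back the toric divisors and add those with the same label. The
framings give a map $T\to Y$ which induces these generalized divisors
on $T$. Since $H^1(T,\cO_T)=0$, it extends over $\bC[[s]]$, by (L) and
Grothendieck's existence theorem. The generic fiber is a rational curve
whose smallest stratum is that of $\kappa$, and it meets the stratum of
$\sigma_{y_k}$. Spread it out and apply Lemma~\ref{cells}(ii).
\end{proof}

The next proof is a descent of the kind used for the Tits cone of a
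Coxeter group.

\begin{prop}\label{convex}
\begin{enumerate}
\item[(i)] The chambers are distinct and are the maximal cones of a fan
$\Delta$ with convex support $C\subset N_\bQ$. Each cone of $\Delta$
has well defined labels and a well defined stratum.
\item[(ii)] If $L$ has nonnegative degree on the edges, then
$\psi_L=\min_ym_y$ equals $m_y$ on $\sigma_y$. In particular this
piecewise linear function is concave on $C$.
\item[(iii)] A cone spanned by two vectors of $C$ is covered by
finitely many chambers.
\item[(iv)] The cones of $\Delta$ which meet the interior of $C$ are
exactly the $\kappa_P$.
\end{enumerate}
\end{prop}

\begin{proof}
Take the forms $m_y$ of an ample bundle. Fix a vertex $y_0$ and a
lattice point $p$ interior to $\sigma_{y_0}$. A \emph{descent} is a
crossing of a facet with $p_j<0$. By (\ref{wall}) it strictly decreases
the integer $m_y(p)$. Call $y$ \emph{good} if a sequence of descents
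leads from $y$ to $y_0$. We prove the following by induction on
$m_y(p)\geq m_{y_0}(p)$.

\smallskip
\emph{If $y$ is good and $p_j\leq0$ at $y$, then the facet $j$ can be
crossed, and the new vertex is good.}
\smallskip

For $y=y_0$ there is nothing to prove. Otherwise let the first descent
cross facet $1$. We may assume $j=2$. Let $\tau$ be the intersection of
these two facets, and work in the plane $N_\bQ/\tau$. The image
$\bar p$ lies at an angle in $[\pi,3\pi/2)$ from the first axis.

Walk around $\tau$, beginning with facet $1$. As long as the next ray
has not passed $\bar p$, the relevant coordinate of $p$ is nonpositive.
So by induction the walk continues through good vertices. All these
steps, except possibly the last, are descents. Hence the walk passes
$\bar p$ after finitely many steps, having swept an angle greater than
$\pi$. By Lemma~\ref{line} it runs along the boundary of a
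two-dimensional cell. Thus facet $2$ can be crossed. In the complete
fan of this cell, descents lead from the new vertex to a chamber
containing $\bar p$. Our walk has visited all such chambers, so they
are good. This completes the induction.

If $p_j>0$ and the facet can be crossed, the reverse crossing is a
descent. So all neighbors of a good vertex are good, and every vertex
is good. It follows that $p$ lies in no other chamber, and that
$m_y\geq m_{y_0}$ on $\sigma_{y_0}$ for every $L$ as in (ii). It also
follows that the coordinate of a facet which cannot be crossed is
nonnegative on the union $C$ of all chambers.

For $a,b\in C$ the values $m_y(a+b)$ are discrete and bounded below. At
a vertex where the minimum is attained, all coordinates of $a+b$ are
nonnegative, by (\ref{wall}) and the last remark. So $C$ is convex, and
a point $w\in C$ lies in every chamber which minimizes $m_y(w)$. By
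Dickson's lemma, finitely many pairs $(m_y(a),m_y(b))$ suffice to
compute this minimum on the cone spanned by $a$ and $b$. This gives
(iii).

Let $w\in\sigma_y$ and $q\in C$. Minimize $m_{y'}(q)$ among the
vertices reached from $y$ by crossing facets which contain $w$. In the
same way we find
\begin{equation}\label{star}
w+\theta q\in\sigma_{y'}\quad\text{for all small }\theta>0.
\end{equation}
If $w\in\sigma_{y_0}$ and $q$ is interior to $\sigma_{y_0}$, this
forces $y'=y_0$. So the smallest face containing $w$, its labels and
its stratum are the same in $\sigma_y$ and in $\sigma_{y_0}$. This
proves (i) and (ii).

Finally let $w$ be interior to $C$, and $\kappa$ the smallest cone
containing it. By (\ref{star}), applied to all $q$ near $w$, the
chambers containing $\kappa$ cover $N_\bQ/\kappa$. Their forms $m_y$
are distinct and integral, agree at $w$, and are bounded below at each
point near $w$. Hence they are finite in number. Lemma~\ref{line},
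applied to a general line, gives $\kappa=\kappa_P$. The converse holds
because the fan of $P$ is complete.
\end{proof}

\begin{say}\label{rho}
Let $V$ be the toric scheme of $\Delta$, let $V_e$ be the divisor of a
ray $e$, and let $V_c$ be the union of the complete orbit closures. By
(iv) the framings form a morphism
\[
\rho:V_c\to Y,\qquad
\rho^*D_i\simeq\sum_{e\text{ with label }i}V_e|_{V_c}.
\]
We write $D_e$ for the component of $D$ which labels $e$. A point
$w\in C$ defines a monomial valuation $\nu(w)$ along the stratum of its
smallest cone, whose weights are the coordinates of $w$.

The blow-up of a stratum, with the reduced preimage of $D$, is again
flat, since its logarithmic cotangent bundle is a pull-back. The cells
of a new stratum are the preimages of the cells of its image. Over a
cell, the blow-up is the pull-back of the corresponding toric blow-up.
So $N$, $C$ and $\nu$ do not change, and $\Delta$ is subdivided. Recall
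that by such blow-ups one can make a given primitive vector a ray, and
make $w\mapsto\nu(w)(\mathfrak b)$ linear on cones for a given nonzero
ideal $\mathfrak b\subset\cO_Y$.
\end{say}

\begin{lem}\label{concave}
Let $L$ have degree zero on all rational curves, and let $\mathfrak b$
be the base ideal of a nonzero space of sections of $L$. After blowing
up strata, $\mathfrak b=\cO(-\Lambda)\mathfrak b'$, where $\Lambda$ is
supported on $D$ and $\mathfrak b'$ vanishes on no stratum. Moreover
$\Lambda\cdot R\leq0$ for every rational curve $R$, and
$w\mapsto\nu(w)(\mathfrak b)$ is concave on $C$.
\end{lem}

\begin{proof}
The factorization is the linearity just recalled, for all strata of
$Y$. By (M), $R$ deforms out of the base locus of $L(-\Lambda)$, so
$\Lambda\cdot R\leq0$. Now apply Proposition~\ref{convex}(ii).
\end{proof}

\begin{lem}\label{tree}
Let $\Sigma$ be proper over a complete local ring, with reduced closed
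fiber a tree $T$ of smooth rational curves. Let $f:\Sigma\to Y$ send a
point $z\in T$ to $\rho(\tilde z)$. Then $f|_T$ lifts to $V_c$ with
$z\mapsto\tilde z$. There are generalized divisors $B_e$ on $\Sigma$,
almost all trivial, extending the pull-backs of the $V_e$, such that
\[
f^*D_i=\sum_{e\text{ with label }i}B_e,\qquad
\sum_e(B_e\cdot T_j)\,e=0
\]
for all components $T_j$ of $T$. The rays $e$ for which $B_e$ vanishes
at a given point span a cone, whose stratum is the smallest one
containing the image of that point.
\end{lem}

\begin{proof}
By Lemma~\ref{cells}(iii) each component of $T$ maps into a cell. Two
cells through a point have the orbit closure of that point as a common
face. Since $T$ is a tree, we can lift the components one after another
to $\cP$, that is, to $V_c$.

The $V_e$ with a given label are disjoint. The connected components of
$f^{-1}(D_i)$ correspond to those of its intersection with $T$, because
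the base is henselian. This defines the $B_e$. The relation holds
because $\sum_em(e)V_e$ is principal for every integral linear form
$m$. The last assertion follows by specializing the point to $T$.
\end{proof}

\section{The Nash components of a flat resolution}

\noindent
Let $S\neq Y$ be a stratum. A \emph{transversal arc} of $S$ is a
complex arc $\alpha$ on $Y$, not contained in the preimage of $\Sing X$
or in the exceptional locus, such that $\alpha(0)$ is a generic point
of $S$ and $\ord\alpha^*D_i=1$ for all $D_i\supset S$. For example, the
generic point of $\pi_Y^{-1}(S)$ over $k_0$ gives such an arc.

Construct $\cP$ from the cell $P$ through $\alpha(0)$, and let $v\in N$
be the sum of the generators of $\kappa_P$. Then $v$ is primitive and
interior to $C$, and $\nu(v)=\ord_{E_S}$. Up to isomorphism,
$(N,C,\nu,v)$ depends only on $S$.

\begin{lem}\label{split}
Let $\gamma:\Spec\bC[[s,t]]\to X$ restrict to $\varphi\circ\alpha$ on
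$\{s=0\}$. For each other prime divisor $c$ let $\mu_c$ be its
intersection number with $\{s=0\}$, and let $f$ denote the lift of
$\gamma$ to $Y$ at the generic point of $c$. There are
$w_c\in C\cap N$, almost all zero, such that the stratum of $w_c$ is
the smallest one containing $f(c)$, and
\[
v=\sum_c\mu_cw_c .
\]
If $H$ is an effective divisor on $Y$, defined over $k_0$ and
containing no stratum, then $\psi=\psi_{\cO(H)}$ satisfies
\[
\psi(v)=\sum_c\mu_c\bigl(\psi(w_c)+\ord_cf^*H\bigr).
\]
\end{lem}

\begin{proof}
Blow up closed points, at least once, to obtain a morphism
$f:\Sigma\to Y$. Apply Lemma~\ref{tree} at the point where the strict
transform $\Theta$ of $\{s=0\}$ meets the exceptional tree. The
$N$-valued divisor $\sum_eB_e\,e$ has degree zero on all exceptional
curves. So it is the pull-back of its push-forward, which we write as
$\sum_cc\,w_c$. Intersecting with $\Theta$ gives the first formula.

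By (M), $H$ has nonnegative degree on rational curves, so $\psi$ is
defined. The divisor $f^*H+\sum_e\psi(e)B_e$ also has degree zero on
the exceptional curves, and $\Theta$ does not meet $f^*H$. This gives
the second formula.
\end{proof}

\begin{lem}\label{wedge}
Let $v=a+b$ with nonzero $a,b\in C\cap N$, and let $\alpha$ be a
transversal arc. There are a regular toric modification $\Sigma$ of
$\Spec\bC[[x,y]]$ and a morphism $f:\Sigma\to Y$ with the following
properties.
\begin{enumerate}
\item[(i)] On the strict transform $\Theta$ of $\{x=y\}$, the map $f$
is $\alpha$.
\item[(ii)] The toric divisor with ray $(j,k)$ has multiplicity
$\nu(ja+kb)(D_i)$ in $f^*D_i$, and it is mapped into the stratum of
$ja+kb$. There are no other components in $f^*D$.
\end{enumerate}
Here the ray $(1,0)$ corresponds to $\{x=0\}$.
\end{lem}

\begin{proof}
By Proposition~\ref{convex}(iii) there is a regular subdivision of the
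quadrant, containing the ray $(1,1)$, for which $(j,k)\mapsto ja+kb$
defines a morphism $\Sigma\to V$. The open quadrant goes to the
interior of $C$, so the exceptional chain $T$ goes to $V_c$. Translate
the morphism by an element of the torus so that $\Theta$ and $\alpha$
have the same origin and the same leading coefficients normal to $S$.
Then $\rho$ and $\alpha$ define a map $\Theta\cup T\to Y$, under which
$D_i$ pulls back to the sum of the $V_e$ with label $i$. We extend this
map, keeping these generalized divisors.

Let $F$ be the divisor of $x-y$ on $\Sigma$. We go from $A=\Theta$ to
$A=F$, adding at each step an exceptional curve $R$ with
$A\cdot R\geq1$. First add the components of $T$, in order of their
distance from $\Theta$. Afterwards a suitable component of $F-A$ exists
because $A\cdot(F-A)=-(F-A)^2>0$. Write $A=\Theta+A'$. The number
\[
\tfrac12(A'^2+K_\Sigma\cdot A')+\Theta\cdot A'
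\]
increases by $A\cdot R-1$ at each step, and it vanishes for $A=\Theta$
and for $A=F$. So $A\cdot R=1$ at every step, and the ideal of $A$ in
$A+R$ is $\cO_{\bP^1}(-1)$.

By flatness and (L), the map therefore extends from $\Theta+T$ to $F$.
The same filtration shows that $H^1(F,f^*T_Y(-\log D))=0$. So the map
extends to all $nF$, and then to $\Sigma$ by Grothendieck's existence
theorem.
\end{proof}

\begin{thm}\label{components}
Let $(Y,D)$ be a flat resolution adapted to $Z$, and $S$ a component of
$\varphi^{-1}(Z)$. Let $C_Z\subset C$ be the set of $w$ such that
$\nu(w)$ is centered in $Z$. Then $A_S$ is a Nash component over $Z$ if
and only if there is no $a\in C_Z\cap N$ with $a\neq v$ and
$v-a\in C$.
\end{thm}

\begin{proof}
Suppose that $A_S\subsetneq A_{S'}$. Apply the curve selection lemma
\cite{R} over $k_0$. It gives a finite extension $K$ of the residue
field of the generic point of $A_S$, and a morphism
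$\Spec K[[s,t]]\to X$ whose special arc $\{s=0\}$ is that point and
whose generic arc lies in $A_{S'}\setminus A_S$. Embed the countable
field $K$ in $\bC$ and apply Lemma~\ref{split}. For $c=\{t=0\}$ we have
$\mu_c=1$. Hence $a=w_c$ lies in $C_Z$, and $v-a\in C$ by convexity. If
$a=v$, the generic arc would lift to an arc with origin in $S$, and so
would lie in $A_S$. Thus $a\neq v$.

Conversely let $a$ be given. Apply Lemma~\ref{wedge} to $b=v-a$, with
$\alpha$ generic in $\pi_Y^{-1}(S)$ over $k_0$. As $X$ is affine,
$\varphi\circ f$ factors through a map $\gamma:\Spec\bC[[x,y]]\to X$.
Put $x=t$ and $y=t+s$. The generic arc $\beta$ of this family has its
origin in $Z$ and specializes to $\varphi\circ\alpha$.

Let $h\neq0$ be a function on $X$ over $k_0$ which vanishes on
$\varphi(D)$. Then $y$ divides $\gamma^*h$, so the order of $h$ on
$\beta$ is less than its order on $\alpha$. The latter is the minimal
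order of $h$ on $A_S$. Hence $\beta$ lies in some $A_{S'}$ with
$S'\neq S$, and $A_S\subsetneq A_{S'}$.
\end{proof}

\section{The Nash problem for a flat resolution}

\begin{defn}\label{unfolded}
We call $S$, or its vector $v$, \emph{unfolded} if there is a rational
linear form $m$, positive on the closure of $C$ in $N_\bR$ minus the
origin, such that $\nu$ is injective on the finite set
\[
\{w\in C\cap N\mid m(w)\leq m(v)\}.
\]
\end{defn}

This holds whenever $\nu$ is injective on $C$. Indeed, $\Delta$ is then
finite. Moreover $C$ contains no line, since by Lemma~\ref{concave} a
nonzero function vanishing on $\varphi(D)$ gives a concave function
which is positive on $C\setminus\{0\}$.

Besides the cone and base point free theorems \cite{KM}, we use two
results. First, for a $\bQ$-factorial klt pair which is projective and
birational over the base, a minimal model program with scaling
terminates \cite{BCHM}. Second, the fibers of a resolution of a klt
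pair are rationally chain connected \cite{HM}.

\begin{thm}\label{main}
Let $(Y,D)$ be a flat resolution adapted to $Z\subset\Sing X$, and let
$S$ be an unfolded component of $\varphi^{-1}(Z)$. If $E_S$ is
essential over $Z$, then $A_S$ is a Nash component. In particular, if
all components are unfolded, the Nash map over $Z$ is bijective.
\end{thm}

\begin{proof}
Suppose that $A_S$ is not a Nash component. We construct a chart as in
Lemma~\ref{chart}.

{\bf Step 1: choice of weights.}
By Theorem~\ref{components}, $v=a'+b'$ with $a'\in C_Z\cap N$ and
$0\neq b'\in C\cap N$. Lemma~\ref{concave}, applied to the ideal of
$Z$, shows that $C_Z+C\subset C_Z$. Let $b$ be a ray of the smallest
cone containing $b'$. Then
\[
v=ka+b,\qquad k\geq1,
\]
with $a\in C_Z$ primitive. The divisor $D_b$ lies on the given
resolution. The vectors $a$ and $b$ are independent, because $v$ is
primitive and $C$ contains no line. Blow up strata so that $a$ and $v$
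are rays too, and denote the result again by $(Y,D)$.

Take $m$ as in Definition~\ref{unfolded}, scaled so that $m(v)<1$. The
divisors $D_a,D_b,D_v$ are distinct. Any further ray $e$ with the label
of $a$ or of $b$ has $m(e)>m(v)$. Let $G=\sum h_iD_i$, where
$h_a=m(a)$, $h_b=m(b)$, and the other $h_i$ are small positive rational
numbers. Let $\mathcal M$ be the set of rational forms $m'$ in a small
neighborhood of $m$ with $m'(a)\geq m(a)$ and $m'(b)\geq m(b)$. The
ratio $m'/m$ is uniformly close to $1$ on $C$. So we can arrange that
\begin{equation}\label{above}
m'(e)\geq h_e\quad\text{for all $m'\in\mathcal M$ and all rays $e$},
\qquad m(v)>h_v .
\end{equation}

{\bf Step 2: a contraction.}
The divisor $K_Y+D$ has degree zero on rational curves, so it is nef by
the cone theorem. Let $n=\dim X$ and fix a rational number
$0<\varepsilon<1/(2n+1)$. Run a $(K_Y+D-\varepsilon G)$-minimal model
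program with scaling over the normalization of $X$.

Every step is $(K+D)$-trivial, by the usual argument with lengths of
extremal rays. Indeed, assume inductively that $K+D$ is nef and Cartier
and that $K+D-G$ is klt. The next extremal ray is then
$(K+D-G)$-negative, so it contains a curve $R$ with
$(K+D-G)\cdot R\geq-2n$. Hence
$(1-\varepsilon)(K+D)\cdot R<2n\varepsilon$, and $(K+D)\cdot R=0$. The
inductive assumptions are therefore preserved.

Let $Y'$ be the output, and $G'$ the transform of $G$. Then $Y'$ is a
minimal model of $(Y,D-\delta G)$ for all rational
$0<\delta\leq\varepsilon$. Put $\lambda(w)=\nu(w)(G')$. For divisible
$q$, the base ideal of
\[
H^0(q(K_Y+D-\delta G))\subset H^0(q(K_Y+D))
\]
has order $q\delta\lambda(w)$ at $\nu(w)$. In particular
$\lambda(w)\geq\nu(w)(G)$.

By Lemma~\ref{concave}, $\lambda$ is concave. On a blow-up $(Y_1,D_1)$
along strata, with fan $\Delta_1$, it is given by a $\bQ$-divisor
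$\Lambda$ which is nonpositive on rational curves. Take $\delta$ so
small that $\delta\Lambda\leq D_1$. Then $K_{Y_1}+D_1-\delta\Lambda$ is
nef by the cone theorem, and hence semiample. Its divisible multiples
have the same sections as those of $K_Y+D-\delta G$. So it defines a
morphism
\[
g:Y_1\to Y^c
\]
onto the log canonical model of $(Y,D-\delta G)$. The fibers of $g$ are
rationally chain connected, and a rational curve $R$ is contracted if
and only if $\Lambda\cdot R=0$. Every divisor on $Y^c$ is a divisor on
$Y'$ and on $Y$. Hence $\lambda(e)=h_e$ whenever $D_e$ is not
contracted by $g$.

{\bf Step 3: relations.}
Let $e$ be a ray of $\Delta_1$ such that $D_e$ is contracted by $g$. We
claim that
\begin{equation}\label{relation}
n_0e=\sum_jn_je_j,\qquad n_0\lambda(e)=\sum_jn_j\lambda(e_j)
\end{equation}
for a nonempty set of rays $e_j\neq e$ and positive integers $n_0,n_j$.

A contracted rational curve $R$ passes through a generic point of
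$D_e$. It lies in $D_1$, hence in $D_e$. It meets another component of
$D_1$, since $T_{\bP^1}$ has no nonzero map to a trivial bundle. Let
$y$ be a vertex whose chamber contains $e$. The deformations of $R$
dominate $D_e$, and the space of stable maps is proper over $X$. So a
general deformation degenerates over $\bC[[s]]$ to a tree $T\to D_e$
through $y$.

Apply Lemma~\ref{tree} at $y$. The section of $B_e$ vanishes
identically. The other $B_{e'}$ are effective divisors on the generic
fiber, not all zero. Now $\sum_{e'}(B_{e'}\cdot T)e'=0$ and
$\Lambda\cdot T=0$ give (\ref{relation}). Applying $m$ shows that
$n_0>0$.

{\bf Step 4: $\lambda\leq m'$ for all $m'\in\mathcal M$.}
Suppose not. On the rays of $\Delta_1$ the function $\lambda$ takes
finitely many values, and $m'$ has finite sublevel sets. So
$\lambda/m'$ attains a maximum greater than $1$ on a finite set of
rays. Let $e$ be extremal in the cone spanned by this set. By
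(\ref{above}), $D_e$ is contracted. Then (\ref{relation}) shows that
all $e_j$ belong to the set, which contradicts the choice of $e$.

Since $\lambda$ is concave, $\lambda(a)\geq m(a)$ and
$\lambda(b)\geq m(b)$, we conclude that $\lambda=m$ on the cone spanned
by $a$ and $b$. In particular $\lambda(v)>h_v$, so $D_v$ is contracted.

On the other hand $D_a$ is not contracted. Otherwise (\ref{relation})
for $e=a$ would give $m'(e_j)=\lambda(e_j)$ for all $m'\in\mathcal M$
with $m'(a)=m(a)$, and so $e_j\in\bQ a$. Likewise $D_b$ is not
contracted. By (M), no contracted rational curve passes through a point
whose smallest stratum is $Y_1$, $D_a$ or $D_b$. Hence $g$ is a local
isomorphism at these points.

{\bf Step 5: $\zeta=g(D_v)$ has codimension two.}
Let $z$ be a generic point of $D_v$, let $P$ be its cell, and let $r$
be the rank of $N$. Then $\dim P=r-1$. By Lemma~\ref{cells}(iii), the
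fiber of $g$ through $z$ lies in the union of the countably many cells
of $\cP$. The only cell containing $z$ is $P$. So the components of the
fiber through $z$ lie in $P$.

The map $g|_P$ is defined by the nef toric divisor $-\delta\Lambda|_P$.
The polytope of $-\Lambda|_P$ consists of the forms which equal
$\lambda$ at $v$ and are at least $\lambda$ on the star of $v$. By
Step 4 it contains every $m'\in\mathcal M$ which agrees with $m$ at $a$
and $b$. So $\dim g(P)\geq r-2$, and the general fiber of
$D_v\to\zeta$ has dimension at most one. As $D_v$ is contracted,
$\zeta$ has codimension exactly two.

{\bf Step 6: the chart.}
The local ring of $Y^c$ at the generic point of $\zeta$ is a rational
surface singularity, hence $\bQ$-factorial. Put $D^c=g_*D_1$. The
curves over a general point of $\zeta$ are rational, so $K_{Y_1}+D_1$
has degree zero on them. By the negativity lemma,
$K_{Y_1}+D_1=g^*(K_{Y^c}+D^c)$ over the generic point of $\zeta$. Thus
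the log discrepancy of $D_v$ with respect to $Y^c$ is
$\ord_{D_v}(D^c)$.

Apply Lemma~\ref{wedge} on $Y_1$ to $v=ka+b$ and a transversal arc of
$D_v$. Since $\lambda$ is linear between $a$ and $b$, the map
$g\circ f$ contracts the exceptional chain. So it factors through a map
$\gamma:\Spec\bC[[x,y]]\to Y^c$, which sends the closed point to a
generic point of $\zeta$. By the end of Step 4, $g$ is a local
isomorphism along the image of the punctured spectrum. Hence $g(D_a)$
and $g(D_b)$ pull back to $k\{x=0\}$ and $\{y=0\}$, and the other
components of $D^c$ pull back to zero. So $g(D_a)$ and $g(D_b)$ are
exactly the components of $D^c$ through $\zeta$. Restricting to
$\{x=y\}$ gives $\ord_{D_v}(D^c)=k+1\geq2$.

Let $U$ be the minimal resolution of the local ring at $\zeta$, spread
out to a smooth variety. Its exceptional divisors have log discrepancy
at most $1$. So the center of $D_v=E_S$ on $U$ has codimension two. It
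lies on an exceptional divisor over $\zeta$ or, if there is none, on
$g(D_a)$. These divisors are mapped into $Z$. Any other divisor through
the center is $D_b$ or is not a component of $D_1$. In both cases it is
a divisor on the original resolution, so it lies over $\Sing X$ if it
is contracted. By Lemma~\ref{chart}, $E_S$ is not essential.
\end{proof}

\section{The local Nash problem for a Baily--Borel compactification}

\begin{say}\label{point}
We first explain how to pass to an arbitrary point. Let
$\varphi:Y\to X$ be a projective resolution with a simple normal
crossing divisor $D$. Let $B\subset\Sing X$ be smooth and locally
closed, with the following property.
\begin{enumerate}
\item[($*$)] An analytic neighborhood of $\varphi^{-1}(B)$ in $(Y,D)$
is a free discontinuous quotient of a neighborhood of
$\tilde B\times\bC^k\times V_c$ in $\tilde B\times\bC^k\times V$ with
its toric boundary. Here $V$ is the toric scheme of a regular fan with
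convex support $C$, and $\varphi^{-1}(B)\to B$ is induced by the
projection and a covering $\tilde B\to B$.
\end{enumerate}
A rational curve contracted to a point of $B$ lifts to a copy of $V_c$.
So $\Omega_Y(\log D)$ is trivial on it, the cells over $B$ are images
of complete orbit closures, and the cone of Proposition~\ref{convex} is
$C$. In particular $(Y,D)$ is flat if $\Sing X$ is covered by such sets
$B$. Assume this, and let $x\in B$ be any point, closed or not.

Shrink $X$ so that $B$ is closed and $Z=\overline{\{x\}}$ is cut out in
$B$ by functions $f_1,\dots,f_c$ on $X$ with independent differentials
on $B$. The strata over $B$ are smooth over $B$. So
$D^+=D+\sum\operatorname{div}_Y(f_j)$ has simple normal crossings near
$\varphi^{-1}(Z)$, and everywhere after shrinking $X$ again.

On a contracted rational curve the $f_j$ are constant. There
$\Omega_Y(\log D^+)$ is an extension of
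$\Omega_Y(\log D)/\langle df_j\rangle$ by $\bigoplus\cO\,d\log f_j$,
where $j$ runs over the indices with $f_j=0$. Hence it is trivial, and
$(Y,D^+)$ is a flat resolution adapted to $Z$.

For a component of $\varphi^{-1}(Z)$ the cone is
$C\times\bQ_{\geq0}^c$, and $C_Z$ is its interior. The vector is
$v=(v_0,1,\dots,1)$, where $v_0$ is the sum of the generators of a cone
which is minimal among those meeting the interior of $C$. If $v_0$ is
unfolded by means of $m_0$, then $v$ is unfolded by means of
$(m_0,\theta,\dots,\theta)$ for small $\theta>0$.
\end{say}

We first recover the results of \cite{I} over $\bC$.

\begin{cor}\label{toric}
The local Nash map is bijective at every singular point of a toric
variety, and for every analytically pretoric singularity and every
quasi-ordinary hypersurface singularity.
\end{cor}

\begin{proof}
A projective toric resolution satisfies ($*$) along each orbit, and
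$\nu$ is injective. So \ref{point} and Theorem~\ref{main} apply. In the
other two cases the normalization of each branch is a completed toric
variety \cite[\S4]{I}, and we use Lemma~\ref{normal}.
\end{proof}

\begin{say}\label{AMRT}
Let $\mathbf G\subset\mathrm{GL}_d$ be a semisimple $\bQ$-group of
Hermitian type, and $\Gamma\subset\mathbf G(\bR)^0$ a neat arithmetic
subgroup. Let $X_\Gamma$ be the Baily--Borel compactification of the
associated locally symmetric variety. We assume that the boundary has
codimension at least two. It then equals $\Sing X_\Gamma$, because its
complement has infinite local fundamental groups.

We recall the following from \cite[Chapters III and IV]{AMRT}. A
rational boundary component $F$ determines a vector group $U(F)$, a
lattice $N_F=\log(\Gamma\cap U(F))$ and an open self-dual cone
$C_F^\circ$. Let $C_F$ be the set of rational points of its closure. A
suitable admissible system of fans with supports $C_F$ gives a
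projective resolution $Y\to X_\Gamma$, whose boundary $D$ has simple
normal crossings and is the preimage of $\Sing X_\Gamma$. It satisfies
($*$) over the image of each $F$, with lattice $N_F$ and cone $C_F$. So
$(Y,D)$ is flat.

Order $N_F$ by $w\leq w'$ if $w'-w\in C_F$. Call a nonzero element of
$C_F\cap N_F$ \emph{indecomposable} if it is not a sum of two such
elements. Let $\Gamma(n)$ be the group of matrices in
$\mathbf G(\bR)^0\cap\mathrm{GL}_d(\bZ)$ which are congruent to $1$
modulo $n$.
\end{say}

\begin{thm}\label{BB}
\begin{enumerate}
\item[(i)] Let $x\in X_\Gamma$ be the image of $\tilde x\in F$. The
local Nash components at $x$ correspond bijectively to the minimal
elements of $C_F^\circ\cap N_F$, modulo the stabilizer of $\tilde x$ in
$\Gamma$.
\item[(ii)] The Nash components of $X_\Gamma$ correspond bijectively to
the $\Gamma$-orbits of pairs $(F,v)$ with $v\in C_F^\circ\cap N_F$
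indecomposable.
\item[(iii)] For all sufficiently large $n$, the Nash map of
$X_{\Gamma(n)}$ is bijective, and so is the local Nash map at every
singular point, closed or not.
\end{enumerate}
\end{thm}

\begin{proof}
The components of $\varphi^{-1}(x)$ correspond to the orbits of the
minimal cones meeting $C_F^\circ$. Every element of $C_F^\circ\cap N_F$
is greater than or equal to the sum of the generators of such a cone.
So (i) follows from Theorem~\ref{components} and \ref{point}.
Similarly, an indecomposable element is a ray of every regular fan, and
for $Z=\Sing X_\Gamma$ we have $C_Z=C_F\setminus\{0\}$. This gives (ii).

For (iii) put $L_F=\operatorname{Lie}U(F)\cap M_d(\bZ)$. The
exponential and logarithmic series show that the lattice $N_F(n)$ of
$\Gamma(n)$ satisfies
\[
d!\,L_F\subset n^{-1}N_F(n)\subset(d!)^{-1}L_F .
\]
There are finitely many $F$ modulo $\Gamma(1)$. So the system of
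lattices $n^{-1}N_F(n)$ takes finitely many values, and we may fix one.
Choose the fans for this system to be $\Gamma(1)$-admissible, so that
they do not depend on $n$.

Modulo $\Gamma(1)$ there are finitely many pairs $(F,v)$ in which $v$
is the sum of the generators of a cone meeting $C_F^\circ$. For each of
them choose $m$ in the interior of the dual cone. We obtain finitely
many finite sets of matrices $\{w\mid m(w)\leq m(v)\}$, independent of
$n$.

If two elements $w,w'$ of such a set define the same valuation over
$X_{\Gamma(n)}$, then $\exp(nw)$ and $\exp(nw')$ are conjugate in
$\Gamma(n)$. Indeed, both represent the small loop near the center of
the valuation whose winding numbers around the $D_i$ are its weights.
Hence the integral matrices $d!\,w$ and $d!\,w'$ are congruent modulo
$n$. For large $n$ this forces $w=w'$. So all these vectors $v$ are
unfolded, and we conclude by Theorem~\ref{main} and \ref{point}.
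\end{proof}

\begin{exmp}
At a Hilbert modular cusp, the local Nash components correspond to the
additively indecomposable totally positive elements of the lattice of
the cusp, modulo its group of units.

Consider a zero-dimensional cusp of the Siegel modular variety of genus
$g\geq2$ and level $n\geq3$. There the local Nash components correspond
to the minimal positive definite integral symmetric $g\times g$
matrices, modulo the congruence subgroup of level $n$ of
$\mathrm{GL}_g(\bZ)$. Every positive definite unimodular lattice of
rank $g$ occurs, since a smaller positive definite matrix has smaller
determinant.
\end{exmp}

\section{A counterexample for a neat group}

\begin{say}
Let $K$ be a real quadratic field. Choose a unit $\eta>1$ with
$\eta\equiv1\pmod3$ such that $\epsilon=\eta^2$ has trace
$\tau\geq12$. Put $O=\bZ[\epsilon]$ and $q=\tau-2$. Then
$(\epsilon-1)^2=q\epsilon$ and $8\tau<q^2$. Let $Q$ be the finite set
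of elements of $O$ with both conjugates in $[0,\tau]$. Choose
$k\geq3|Q|+2$, and then $l$ with $2+2k\epsilon^k/l<\tau$. Put
\[
I'=\Bigl\{(1,\dots,1)+n\ \Big|\ n\in\bZ_{\geq0}^l,\ \sum n_i\leq k\Bigr\},
\qquad I=I'\cup\{0\}.
\]
In the ring $O^I$ of functions on $I$, consider the units
$\gamma_i(n)=\epsilon^{n_i}$ for $1\leq i\leq l$, and the constants
\[
a=\epsilon^{-1},\qquad b=\epsilon,\qquad v=a+b=\tau .
\]
Let $N$ be the lattice generated by $\tau q^2O^I$ and by all $\gamma a$
and $\gamma b$, where $\gamma$ is a Laurent monomial in the $\gamma_i$.
Let $C\subset K^I$ be the cone of functions whose values are totally
positive or zero. By the choice of $l$,
\begin{equation}\label{average}
v-\frac1l\sum_{i=1}^l(\gamma_ia+\gamma_i^{-1}b)
\quad\text{is totally positive on $I'$ and zero at $0$.}
\end{equation}
\end{say}

\begin{lem}\label{box}
If $z\in C\cap N$ and $v-z\in C$, then $z\in\{0,a,b,v\}$.
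\end{lem}

\begin{proof}
Modulo $\tau q^2$, the function $z$ is the restriction of an integral
combination $\tilde z$ of functions $n\mapsto\epsilon^{u\cdot n\pm1}$
on $\bZ^l$. All fourth differences of $\tilde z$ lie in
$(\epsilon-1)^4O=q^2O$. The values of $z$ lie in $Q$. So its fourth
differences on $I'$ lie in $q^2O$ and have both conjugates bounded by
$8\tau<q^2$. Hence they vanish, and $z|_{I'}$ is a polynomial of degree
at most three.

If this polynomial were not constant, it would be nonconstant on a
coordinate line containing at least $k-1>3|Q|$ points of $I'$. That is
impossible, so $z|_{I'}$ is a constant $z_1$. Newton's interpolation
formula now gives $\tilde z\equiv z_1\pmod{q^2}$ on $\bZ^l$. Since
$z(0)$ and $z_1$ lie in $Q$, they are equal.

Finally $z(0)\in\bZ a+\bZ b$, because this group contains $\tau O$. If
$ia+jb\in Q$, taking traces gives $i+j\in\{0,1,2\}$. The cases $0$ and
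$2$ give $0$ and $v$. The case $1$ gives $a$ or $b$, since
$\epsilon>2\epsilon^{-1}$.
\end{proof}

Choose a positive integer $M$ with $M\cO_K^I\subset N$. Let
$\Gamma\subset\mathrm{SL}_2(\cO_K)^I$ be generated by the principal
congruence subgroup of level $3M$, the translations by $3N$, and the
$l$ elements
$\bigl(\operatorname{diag}(\eta^{n_i},\eta^{-n_i})\bigr)_{n\in I}$. It
is neat, since it is trivial modulo $3$. Let $x$ be the cusp $\infty$
of $X=X_\Gamma$. Reduction modulo $3M$ shows that the lattice of this
cusp is $3N$, which we identify with $N$. The stabilizer of the cusp
acts on $N$ through a group $\Gamma_0$ which contains the $\gamma_i$
and has finite index among the totally positive units of $\cO_K^I$.

As in the examples of \cite{dF} and \cite{JK}, the proof below combines
a bound on the discrepancy with information on Weil divisors.

\begin{thm}\label{counter}
For the neat congruence subgroup $\Gamma$, neither the Nash map of $X$
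nor the local Nash map at $x$ is surjective.
\end{thm}

\begin{proof}
Take $(Y,D)$ as in \ref{AMRT}, with $v$ a ray. Since $v=a+b$ and $a$ is
interior to $C$, Theorem~\ref{components} shows that $D_v$ is in the
image of neither map. We prove that its center $\zeta$ on an arbitrary
resolution $Y'$ is a divisor. Suppose that it is not.

Let $E$ be the sum of the prime divisors of $Y'$ over $\Sing X$. Lift a
transversal arc of $D_v$ to an arc $\alpha$ on $Y'$. In \'etale
coordinates, form the wedge $\alpha(t)+s\xi$ with $\xi$ a general
vector. The pull-back of $E$ to this wedge is reduced. Indeed, its
pull-back under the smooth map $(t,\xi)\mapsto\alpha(t)+\xi$ is
reduced, and the discriminant of the Weierstrass polynomial in $t$
stays nonzero on a general line. By Lemma~\ref{split}, $v$ is a sum of
at least $\nu(v)(E)$ nonzero elements of $C\cap N$. So
$\nu(v)(E)\leq2$ by Lemma~\ref{box}.

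By \cite{M}, $K_X$ is $\bQ$-Cartier and $K_Y+D=\varphi^*K_X$. So the
pull-back of $K_X$ to $Y'$ is $K_{Y'}+E'$ with $E'\leq E$. The log
discrepancy of $D_v$ with respect to $Y'$ is $\nu(v)(E')$, and
\[
2\leq\operatorname{codim}\zeta\leq\nu(v)(E')\leq\nu(v)(E)\leq2 .
\]
Hence $\zeta$ has codimension two, $D_v$ is obtained by blowing it up,
and $E'=E$ near its generic point. The components of $E$ through
$\zeta$ thus have log discrepancy zero for $(Y,D)$, so they define
monomial valuations.

Let $u$ be a unit of $\cO_{Y',\zeta}$. Let $H_+$ and $H_-$ be the
strict transforms on $Y$ of its divisors of zeros and poles on $X$.
After blowing up strata we may assume that they contain no stratum. Put
$\psi_\pm=\psi_{\cO(H_\pm)}$. These functions are $\Gamma_0$-invariant
up to linear forms. The group $\Gamma_0$ is abelian and has an element
without eigenvalue $1$, so its $H^0$ and $H^1$ with values in the dual
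of $N_\bQ$ vanish. Hence we can take $\psi_\pm$ invariant, and then
\begin{equation}\label{diff}
\nu(w)(u)=\psi_+(w)-\psi_-(w)\qquad(w\in C).
\end{equation}

Complete the local ring of $\zeta$ over $k_0$, embed its residue field
in $\bC$, and choose generic linear coordinates $s,t$. This is a wedge
whose special arc is a transversal arc of $D_v$. In Lemma~\ref{split}
we have $\ord_cf^*H_\pm=0$ for every $c$. For $c$ outside $E$ this
holds because $u$ is a unit. For $c$ in $E$ it holds because a monomial
valuation is centered at the generic point of a stratum. The branches
in $E$ have $\sum\mu_c=2$, so their vectors are $a$ and $b$ by
Lemma~\ref{box}. Therefore
\[
\psi_\pm(v)=\psi_\pm(a)+\psi_\pm(b).
\]

Let $m$ be the linear form of $\psi=\psi_\pm$ on a chamber containing
$v$. Since $m\geq\psi$, we get $m(a)=\psi(a)$ and $m(b)=\psi(b)$. Thus
$m(\gamma a)\geq m(a)$ and $m(\gamma b)\geq m(b)$ for all
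$\gamma\in\Gamma_0$. Taking $\gamma$ large at a single real place, we
see that the coefficients of $m$ at all real places are nonnegative.
Then (\ref{average}) shows that $m$ vanishes on
$N'=\{z\in N\mid z(0)=0\}$.

Let $n=\dim X=2|I|$. The lattice $N'$ has rank $n-2$ and injects into
the lattice $N/\bZ v$ of the toric variety $D_v$. A very general
$z\in N'_\bR$ defines a monomial valuation of $\bC(D_v)$ of rational
rank $n-2$. By (\ref{diff}) and the last paragraph, it is zero on
$u|_{D_v}$ for every unit $u$. So it is trivial on the subfield
$\bC(\zeta)$, which has transcendence degree $n-2$. Abhyankar's
inequality gives $2(n-2)\leq n-1$. This is false, because $n\geq4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMRT} A. Ash, D. Mumford, M. Rapoport and Y.-S. Tai,
\emph{Smooth compactifications of locally symmetric varieties}, 2nd
ed., Cambridge Univ. Press, 2010.

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan,
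\emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. 23 (2010).

\bibitem{BdS} I. Biswas and J. P. dos Santos, \emph{On the vector
bundles over rationally connected varieties}, C. R. Math. Acad. Sci.
Paris 347 (2009).

\bibitem{BLM} D. Bourqui, K. Langlois and H. Mourtada, \emph{The Nash
problem for torus actions of complexity one}, arXiv:2203.13109.

\bibitem{BG} C. Bouvier and G. Gonzalez-Sprinberg, \emph{Syst\`eme
g\'en\'erateur minimal, diviseurs essentiels et G-d\'esingularisations
de vari\'et\'es toriques}, T\^ohoku Math. J. 47 (1995).

\bibitem{dF} T. de Fernex, \emph{Three-dimensional counter-examples to
the Nash problem}, Compos. Math. 149 (2013).

\bibitem{dFD} T. de Fernex and R. Docampo, \emph{Terminal valuations
and the Nash problem}, Invent. Math. 203 (2016).

\bibitem{DN} R. Docampo and A. Nigro, \emph{The arc space of the
Grassmannian}, Adv. Math. 306 (2017).

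\bibitem{DL} S. Druel and F. Lo Bianco, \emph{Numerical
characterization of some toric fiber bundles}, Math. Z. 300 (2022).

\bibitem{FP} J. Fern\'andez de Bobadilla and M. Pe Pereira, \emph{The
Nash problem for surfaces}, Ann. of Math. 176 (2012).

\bibitem{GP} P. D. Gonz\'alez P\'erez, \emph{Bijectiveness of the Nash
map for quasi-ordinary hypersurface singularities}, Int. Math. Res.
Not. (2007).

\bibitem{HM} C. Hacon and J. McKernan, \emph{On Shokurov's rational
connectedness conjecture}, Duke Math. J. 138 (2007).

\bibitem{I} S. Ishii, \emph{The local Nash problem on arc families of
singularities}, Ann. Inst. Fourier 56 (2006); arXiv:math/0507530.

\bibitem{IK} S. Ishii and J. Koll\'ar, \emph{The Nash problem on arc
families of singularities}, Duke Math. J. 120 (2003).

\bibitem{JK} J. M. Johnson and J. Koll\'ar, \emph{Arc spaces of
$cA$-type singularities}, J. Singul. 7 (2013).

\bibitem{KMc} S. Keel and J. McKernan, \emph{Rational curves on
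quasi-projective surfaces}, Mem. Amer. Math. Soc. 140 (1999).

\bibitem{K} J. Koll\'ar, \emph{Rational curves on algebraic varieties},
Springer, 1996.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{KN} J. Koll\'ar and A. N\'emethi, \emph{Holomorphic arcs on
singularities}, Invent. Math. 200 (2015).

\bibitem{LR} M. Lejeune-Jalabert and A. J. Reguera, \emph{Exceptional
divisors that are not uniruled belong to the image of the Nash map},
J. Inst. Math. Jussieu 11 (2012).

\bibitem{M} D. Mumford, \emph{Hirzebruch's proportionality theorem in
the non-compact case}, Invent. Math. 42 (1977).

\bibitem{nash} J. F. Nash, \emph{Arc structure of singularities}, Duke
Math. J. 81 (1995).

\bibitem{R} A. J. Reguera, \emph{A curve selection lemma in spaces of
arcs and the image of the Nash map}, Compos. Math. 142 (2006);
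corrigendum, ibid. 157 (2021).

\bibitem{T} H. Tsuchihashi, \emph{Higher dimensional analogues of
periodic continued fractions and cusp singularities}, T\^ohoku Math. J.
35 (1983).

\bibitem{W} J. Winkelmann, \emph{On manifolds with trivial logarithmic
tangent bundle}, Osaka J. Math. 41 (2004).

\end{thebibliography}

\end{document}
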